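# A short proof that treating interference as noise is optimal for compound interference channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Jafar determined the generalized degrees of freedom (GDoF) region of compound Gaussian interference channels in a weak-interference regime. They showed that it is achieved by power control and treating interference as noise (TIN). We give a short, self-contained proof, based on the observation that every code supplies its own power allocation: the entropy powers of its slightly smoothed codewords. These powers work in all states at once. The optimality of TIN then follows from two estimates at a single receiver, with no graphs, cycle bounds or elimination of variables. One more paragraph gives the inequalities describing the region. The same estimates give a gap to capacity of at most $\log(3K-1)$ bits per user.

## 1. The theorem

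There are $K$ transmitter–receiver pairs, and receiver $i$ has a finite set $S_i$ of states. In state $s\in S_i$, over $n$ channel uses, it observes

$$
Y_i^s=\sum_{j=1}^K c_{ij}^sX_j+Z_i,\qquad a_{ij}^s:=|c_{ij}^s|^2=P^{\alpha_{ij}^s}.
$$

Here $P>1$, $\alpha_{ij}^s\ge0$, the phases are arbitrary, and $Z_i\sim\mathcal{CN}(0,I_n)$. The codewords $X_j\in\mathbb C^n$ encode independent messages and satisfy $\mathbb E\|X_j\|^2\le n$. Receiver $i$ knows its state and must decode message $i$ in every state. The transmitters know only the sets of possible states. Logarithms are to base 2, and an empty maximum is 0.

Let $\mathcal C(P)$ be the capacity region. The GDoF region $\mathcal D$ is the set of limits $\lim_{P\to\infty}R(P)/\log P$ with $R(P)\in\mathcal C(P)$. A *realization* $\sigma$ is a choice of one state $\sigma(i)\in S_i$ for each $i$. It is an ordinary interference channel, whose GDoF region we denote by $\mathcal D_\sigma$.

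The strongest interference that transmitter $i$ can cause has level

$$
\beta_i=\max_{k\ne i}\ \max_{s\in S_k}\alpha_{ki}^s .
$$

**Theorem** (Geng and Jafar [1, Theorem 1]). *Suppose that*

$$
\alpha_{ii}^s\ \ge\ \beta_i+\max_{j\ne i}\alpha_{ij}^s\qquad\text{for all } i \text{ and all } s\in S_i. \tag{1}
$$

*Then power control and TIN achieves all of $\mathcal D$. Moreover $\mathcal D=\bigcap_\sigma\mathcal D_\sigma=\mathcal Q$, where $\mathcal Q$ is the set of $d\in\mathbb R^K$ such that*

$$
0\le d_i\le\alpha_{ii}^{\sigma(i)},\qquad
\sum_{t=1}^m d_{i_t}\le\sum_{t=1}^m\Big(\alpha_{i_ti_t}^{\sigma(i_t)}-\alpha_{i_ti_{t+1}}^{\sigma(i_t)}\Big) \tag{2}
$$

*for every realization $\sigma$, every user $i$, and every sequence of $m\ge2$ distinct users $i_1,\dots,i_m$, with $i_{m+1}=i_1$.*

## 2. Previous proofs and what is new

**Previous proofs.** Geng, Naderializadeh, Avestimehr and Jafar [2] proved the single-state case, with a gap to capacity of $\log(3K)$ bits. They eliminate the power variables by applying the potential theorem [3, Theorem 8.2] to an auxiliary digraph and classifying its circuits. They then match the resulting inequalities with the outer bounds of Zhou and Yu [4] for cyclic channels, which extend the genie-aided bounds of Etkin, Tse and Wang [5].

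Geng and Jafar [1] quote that converse for each realization. They identify the main challenge as an exchange of quantifiers: each realization has a good power allocation, but one allocation must serve all realizations. They resolve it with the potential theorem on a digraph with $1+\sum_i|S_i|$ vertices. Their Theorem 2 replaces the compound channel by a single-state channel with the same TIN region. That reduction combined with [2] is the shortest earlier proof I know, and it still rests on [3] and [4].

Yi and Caire [6] replace the potential theorem by duality for the assignment problem. Converses for related models, such as [7] and [8], also work cycle by cycle. All proofs of the theorem that I know obtain the optimality of TIN by computing an inner and an outer polytope and finding that they agree.

**What is new.** We prove the optimality of TIN without computing either polytope. The lemma in Section 3.1 turns an arbitrary code into a power allocation. This makes three simplifications.

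1. There are no quantifiers to exchange. The code does not depend on the state, so neither do the powers obtained from it.
2. The converse treats one receiver at a time. It needs no cyclic subnetworks or sum-rate bounds, and it does not assume the single-state theorem.
3. Combinatorics is needed only to describe the region. This takes one paragraph, with no auxiliary vertices and no classification of circuits.

The proof uses only textbook facts: Gaussian random coding, Fano's inequality, data processing, and basic properties of differential entropy [9]. It does not use the entropy power inequality.

**Borrowed ideas.** Our smoothed codeword is a form of the side information of [5]. The difference is that we choose it once per transmitter and keep its entropy as a power, instead of cancelling it around a cycle. Reading a power parameter from an entropy goes back to Bergmans [10], and entropy powers of smoothed codebooks are used for two-user channels in [11]. Inequality (6) below is a known sumset inequality for entropy; see [12]. Section 3.2 adapts the classical longest-path construction of potentials [3], and takes worst cases over states as in [1, Theorem 2].

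## 3. Proof

Let $\mathcal T$ be the set of $d\ge0$ for which some real vector $r\le0$ satisfies

$$
d_i\le\alpha_{ii}^s+r_i-\max\Big\{0,\ \max_{j\ne i}(\alpha_{ij}^s+r_j)\Big\}\qquad\text{for all } i \text{ and all } s\in S_i. \tag{3}
$$

TIN uses independent Gaussian codebooks with powers $p_j\le1$. It achieves the rates $\min_s\log(1+\mathrm{SINR}_i^s(p))$, where

$$
\mathrm{SINR}_i^s(p)=\frac{a_{ii}^sp_i}{1+\sum_{j\ne i}a_{ij}^sp_j}.
$$

This is point-to-point random coding, with a union bound over the finitely many pairs $(i,s)$. For $p_j=P^{r_j}$, the ratio $\log\mathrm{SINR}_i^s/\log P$ tends to the right side of (3). So TIN achieves $\mathcal T$, and $\mathcal T\subseteq\mathcal D$.

### 3.1 TIN is optimal: $\mathcal D\subseteq\mathcal T$

The *entropy power* of a random vector $U\in\mathbb C^n$ is $N(U)=2^{h(U)/n}/(\pi e)$. We use three standard facts.

- **(a)** $N(\lambda U)=|\lambda|^2N(U)$. Also $N(U)\le\operatorname{var}(U):=\frac1n\mathbb E\|U-\mathbb EU\|^2$, with equality for white Gaussian $U$.
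- **(b)** Adding an independent vector does not decrease $N$. In particular, raising the variance of an independent white Gaussian summand does not decrease $N$.
- **(c)** For independent $A$ and $V$, we have $2^{I(A;A+V)/n}=N(A+V)/N(V)$.

Every vector to which we apply $N$ has finite variance and an independent nondegenerate Gaussian summand, so all entropies are finite.

Fix any code. Put $b_j=P^{\beta_j}\ge1$, and take $G_j\sim\mathcal{CN}(0,I_n/b_j)$ independent of everything else. Define

$$
q_j=N(X_j+G_j).
$$

These numbers do not depend on the state. By (a) and (b),

$$
1/b_j\le q_j\le 2. \tag{4}
$$

**Lemma.** *Under (1), for every $i$ and every $s\in S_i$,*

$$
2^{I(X_i;Y_i^s)/n}\ \le\ (K+1)\,\frac{a_{ii}^s\,q_i}{\max\{1,\ \max_{j\ne i}a_{ij}^s\,q_j\}}. \tag{5}
$$

*Proof.* Drop the superscript $s$. Write $Y_i=A+V$, where $A=c_{ii}X_i$ and $V$ is the interference plus noise. By (c), the left side of (5) equals $N(A+V)/N(V)$.

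*Denominator.* By (b), $N(V)\ge N(Z_i)=1$. For $j\ne i$, the Gaussian $c_{ij}G_j$ has variance $a_{ij}/b_j\le1$, by the definition of $\beta_j$. So (b) and (a) give

$$
N(V)\ \ge\ N(c_{ij}X_j+Z_i)\ \ge\ N(c_{ij}X_j+c_{ij}G_j)\ =\ a_{ij}q_j .
$$

*Numerator.* Let $G=c_{ii}G_i$, which has variance $g=a_{ii}/b_i$. The vectors $A,G,V$ are independent, so $I(A;A+G+V)\le I(A;A+G)$ by data processing. With (b) and (c), this gives

$$
\frac{N(A+V)}{N(G+V)}\ \le\ \frac{N(A+G+V)}{N(G+V)}\ \le\ \frac{N(A+G)}{N(G)}\ =\ \frac{a_{ii}q_i}{g}. \tag{6}
$$

Condition (1) says that $g\ge1$ and $g\ge a_{ij}$ for all $j\ne i$. Hence, by (a),

$$
N(G+V)\le g+1+\sum_{j\ne i}a_{ij}\le(K+1)g .
$$

Now (6) gives $N(A+V)\le(K+1)a_{ii}q_i$. ∎

It remains to take limits. Fix $P$ and an achievable rate tuple $R$. Along a reliable sequence of codes, Fano's inequality gives $R_i\le I(X_i;Y_i^s)/n+o(1)$ for all $i$ and $s$. The box (4) is compact, so some $q$ in it satisfies all the inequalities (5) with $2^{R_i}$ on the left. By compactness again, this holds for every $R$ in the closure $\mathcal C(P)$.

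Now suppose $R(P)/\log P\to d$, and choose such a vector $q(P)$ for each $P$. By (4),

$$
-\beta_j\le\frac{\log q_j(P)}{\log P}\le\frac1{\log P}.
$$

Along some sequence $P\to\infty$, these ratios therefore converge to numbers $r_j\le0$. Taking logarithms in (5) and dividing by $\log P$ gives (3) in the limit. Thus $\mathcal D=\mathcal T$, and TIN achieves the entire GDoF region.

### 3.2 The inequalities: $\mathcal T=\mathcal Q$

Fix $d\ge0$ and define the weights

$$
w_{ii}=\max_{s\in S_i}(d_i-\alpha_{ii}^s),\qquad
w_{ij}=\max_{s\in S_i}(d_i-\alpha_{ii}^s+\alpha_{ij}^s)\quad(j\ne i).
$$

Note that $w_{ii}\le w_{ij}$. By definition, $d\in\mathcal T$ means that some $r$ satisfies

$$
w_{ii}\le r_i\le0,\qquad w_{ij}\le r_i-r_j\quad(j\ne i). \tag{7}
$$

The states of distinct receivers are chosen independently. So $d\in\mathcal Q$ means that

$$
w_{i_1i_2}+\dots+w_{i_{m-1}i_m}+w_{i_mi_1}\le0 \tag{8}
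$$

for all distinct $i_1,\dots,i_m$ with $m\ge1$. The case $m=1$ reads $w_{i_1i_1}\le0$.

Summing around a cycle shows that (7) implies (8). Conversely, assume (8). It then also holds with repeated indices, by induction on $m$, since a closed walk that repeats an index splits into two shorter closed walks. Define

$$
r_i=\sup\big(w_{i_1i_2}+\dots+w_{i_{m-1}i_m}+w_{i_mi_m}\big), \tag{9}
$$

where the supremum is over all finite sequences with $i_1=i$ and $m\ge1$. Since $w_{i_mi_m}\le w_{i_mi_1}$, inequality (8) gives $r_i\le0$. Taking $m=1$ gives $r_i\ge w_{ii}$. Prepending $i$ to the sequences that start at $j$ gives $r_i\ge w_{ij}+r_j$. This is (7).

### 3.3 The intersection

We have shown that $\mathcal D=\mathcal Q$ for every compound channel satisfying (1). Each realization $\sigma$ is such a channel, with one state per receiver. So $\mathcal D_\sigma$ is given by the inequalities (2) for that $\sigma$. Intersecting over $\sigma$ gives $\bigcap_\sigma\mathcal D_\sigma=\mathcal Q$. This proves the theorem. ∎

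## 4. Complements

Nothing in this section is needed for the theorem.

**A constant gap.** Geng and Jafar remark that a constant gap for compound channels follows from the techniques of [2]. Our argument gives an explicit gap, independent of the number of states.

**Corollary.** *Assume (1) and fix $P>1$. For every $R\in\mathcal C(P)$ there is a single power vector $p\in(0,1]^K$ such that*

$$
R_i\le\log\mathrm{SINR}_i^s(p)+\log(3K-1)\qquad\text{for all } i \text{ and all } s\in S_i .
$$

*Proof.* Use the notation of the lemma, and put $M=2^{I(X_i;Y_i)/n}$. By data processing, deleting interferers from $V$ can only increase $I(A;A+V)$. Deleting all of them and using $g\ge1$ gives

$$
M\le N(A+Z_i)\le N(A+G)=a_{ii}q_i .
$$

If we keep only interferer $j$, then $\operatorname{var}(G+V)\le3g$, and the proof of the lemma gives $M\le3a_{ii}q_i/(a_{ij}q_j)$. Set $p=q/2$, which is admissible by (4). Then

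$$
\frac1{\mathrm{SINR}_i(p)}=\frac{2+\sum_{j\ne i}a_{ij}q_j}{a_{ii}q_i}\le\frac{2+3(K-1)}{M}.
$$

Fano's inequality and compactness finish the proof, as in Section 3.1. ∎

**The least power allocation.** Let $r'$ be any solution of (7). Then $w_{ij}\le r'_i-r'_j$ for all $i,j$, including $i=j$, and $w_{jj}\le r'_j$. By telescoping, every sum in (9) is at most $r'_i$. So (9) is the componentwise least solution. When all $d_i>0$, it is therefore the globally optimal allocation that [1] and [6] compute algorithmically.

**Why the argument in Section 3.2 remains.** The description by inequalities contains the potential theorem for complete digraphs. Take arbitrary arc weights $u_{ij}$, scaled so that $|u_{ij}|\le1$. Consider the single-state channel with $\alpha_{ii}=4$ and $\alpha_{ij}=1+u_{ij}$, and let $d_i=3$. Then (1) holds, $w_{ii}=-1$, and $w_{ij}=u_{ij}$. If no cycle has positive weight, then $d\in\mathcal Q$, and power exponents achieving $d$ satisfy $u_{ij}\le r_i-r_j$. So any proof of the full theorem must prove or quote the existence of such potentials. Section 3.1 shows that the optimality of TIN does not need it.
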